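\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rc}{\check R}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Pairings and $BC_n$ biorthogonal functions]
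{Pairings for the elliptic dynamical quantum group and $BC_n$
biorthogonal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $BC_n$-symmetric biorthogonal functions of Rains, which are the
elliptic analogues of the Macdonald--Koornwinder polynomials, are realised
on the elliptic $GL(2n)$ dynamical quantum group, for all $n$ and all
$t=q^k$ with $k$ a positive integer. They give the pairing between two
rectangular corepresentations on vectors that are spherical for
$GL(n)\times GL(n)$. A quantum minor acts on these vectors by Rains's
difference operator, and the coefficients of the corresponding Bethe
vectors are the elliptic interpolation functions.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic hypergeometric series first appeared as the entries of fused
elliptic $R$-matrices for $\mathfrak{sl}(2)$, see Date et al.\ \cite{DJKMO}
and Frenkel and Turaev \cite{FT}. These entries are the biorthogonal
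functions of Spiridonov and Zhedanov \cite{SZ}, which extend the
$q$-Racah polynomials. Their relation to Felder's elliptic quantum group
\cite{Feld} was worked out in \cite{KvNR} and by Koelink and van Norden
\cite{KvN}, who obtain them by pairing matrix elements of two
corepresentations. The latter paper proposes to carry this over to
dynamical analogues of symmetric spaces of higher rank.

The model for such a theory is the interpretation of Macdonald--Koornwinder
polynomials as spherical functions on quantum Grassmannians, due to Noumi,
Dijkhuizen and Sugitani \cite{NDS}. Oblomkov and Stokman \cite{OS} extended
it to $t=q^k$ by using the representation through which Etingof and Kirillov
\cite{EK} obtain the Macdonald polynomials. The special functions for the
elliptic level are also available. They are the biorthogonal functions of
Rains \cite{R1}, \cite{R2}, built from the interpolation functions of Rains
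and of Coskun and Gustafson \cite{CG}. They were constructed from difference
and integral operators, and the algebras attached to them since then, see
\cite{R3}, are defined by such operators. Elliptic quantum groups are known
to produce other multivariable functions, notably series of type $A_n$, see
Rosengren \cite{RoF}, and elliptic weight functions, see \cite{FRV}. As far
as we know, no realisation of Rains's functions on a quantum group has been
given for $n>1$.

We give such a realisation. Take two corepresentations of the elliptic
$GL(2n)$ dynamical quantum group whose Young diagrams are rectangles with $n$
rows, and specialise the dynamical variable to a character of
$K=GL(n)\times GL(n)$. The pairing then splits into blocks labelled by
representations of $K$. Our main result, Theorem \ref{thm:main}, states that
the block of the Etingof--Kirillov representation is the matrix of Rains's
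biorthogonal functions with $t=q^k$, up to explicit products and one
normalising scalar. Thus these functions are elliptic $6j$-symbols in every
rank. The two other basic objects of Rains's theory appear as well. The
interpolation functions are coefficients of Bethe vectors (Theorem
\ref{thm:bethe}), and the difference operator is the radial part of an
$n\times n$ quantum minor (Corollary \ref{cor:radial}).

The proof does not evaluate the sums arising from fusion. We only locate the
zeros, in the spectral parameter, of the entries of the minor. Since the
minors commute, this forces the vanishing conditions that characterise the
interpolation functions. Several ideas are borrowed. The $R$-matrix is found
as a transition matrix between two bases of weight functions, as was done for
$\mathfrak{sl}(2)$ by Felder, Tarasov and Varchenko \cite{FTV}, see also
\cite{RoE}. Termwise vanishing of tableau sums is familiar from Okounkov's
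interpolation polynomials \cite{Ok}. The choice of representations is
suggested by \cite{OS} and by the work \cite{ELOR} on the rational level.

As in \cite{EK} and \cite{OS}, some parameters are discrete, $k$ among them.
The values that occur are Zariski dense, so they determine the functions for
all $t$. We obtain the functions in their discretely biorthogonal form. The
question raised in \cite{KvN} of a Haar functional giving the elliptic beta
integral is not treated.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation for
the pairing and recalls the results of \cite{R1} that we use. In section
\ref{sec:levi} we specialise the pairing to dominant weights of $K$ and
construct the rectangular corepresentations. Section \ref{sec:action} deals
with the action of the quantum minor on spherical vectors, and in section
\ref{sec:main} we calculate the pairing.

\section{Preliminaries on pairings and elliptic special functions}
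\label{sec:prelim}

The quantum group is recalled in \S\ref{ssec:R} and the special functions in
\S\ref{ssec:rains}. Throughout $0<|p|<1$, $q=e^h$ and
\[
\theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x),\qquad
[u]=q^{(1-u)/2}\,\theta(q^u)/\theta(q).
\]
So $[u]$ is odd, $[1]=1$, and $[u]\to u$ as $h\to0$. Several arguments, or a
sign $\pm$, indicate a product. Generic means outside a countable union of
proper analytic subsets.

\subsection{The $R$-matrix and the pairing}\label{ssec:R}

A \emph{height} is a point $a\in\C^{2n}$. A \emph{path} of length $d$ from $a$
is a sequence $(i_1,\ldots,i_d)$ of indices, the $r$-th step adding the
standard basis vector $\ep_{i_r}$. A step from $b$ to $b+\ep_i$ has
\emph{content} $b_i$. On the span of the paths of length two from a generic
height $a$ put
\begin{equation}\label{eq:R}
\begin{split}
\Rc(u)(i,i)&=[1+u]\,(i,i),\\
\Rc(u)(i,j)&=\frac{[\delta+u]}{[\delta]}\,(i,j)
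+\frac{[u][\delta+1]}{[\delta]}\,(j,i),\qquad i\ne j,\quad\delta=a_j-a_i.
\end{split}
\end{equation}
These are the face weights of Jimbo, Miwa and Okado \cite{JMO}, equivalently
Felder's $R$-matrix \cite{Feld}. If $\Rc_r$ acts on the steps $r$ and $r+1$ of
a longer path, then
\begin{equation}\label{eq:YBE}
\begin{gathered}
\Rc_r(u)\Rc_{r+1}(u+v)\Rc_r(v)=\Rc_{r+1}(v)\Rc_r(u+v)\Rc_{r+1}(u),\\
\Rc_r(u)\Rc_r(-u)=[1+u][1-u],\qquad \Rc_r(0)=1.
\end{gathered}
\end{equation}
Let the steps carry spectral parameters $\bu=(u_1,\ldots,u_d)$. A \emph{braid
operator} is a product of operators $\Rc_r(u_r-u_{r+1})$, each of which
interchanges the two parameters involved. We write $R(\bu|\bv)$ for the braid
operator taking the concatenation $(\bu,\bv)$ to $(\bv,\bu)$, with one factor
$\Rc(u_i-v_j)$ for each pair $i,j$. If the braid operator $\Phi$ takes $\bu$ to
$\bu'$, then \eqref{eq:YBE} gives
\begin{equation}\label{eq:nat}
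R(\bu'|\bv)(\Phi\otimes1)=(1\otimes\Phi)R(\bu|\bv),\qquad
R(\bv|\bu')(1\otimes\Phi)=(\Phi\otimes1)R(\bv|\bu).
\end{equation}

Let $R^{jj'}_{ii'}(-a,u)$ be the coefficient of $(i',i)$ in $\Rc(u)(j,j')$.
This solves the quantum dynamical Yang--Baxter equation with dynamical
variable $-a$. The FRST-construction \cite{EV} attaches to it the elliptic
$GL(2n)$ dynamical quantum group, with generators $L_{ij}(u)$. Its pairing, see
\cite{RoD} and \cite[\S3]{KvN}, takes values in difference operators and is
given by $\langle L_{ij}(u),L_{i'j'}(v)\rangle
=R^{jj'}_{ii'}(\,\cdot\,,u-v)\,T_{-\ep_i-\ep_{i'}}$. For monomials
$L_{IJ}(\bu)=L_{i_1j_1}(u_1)\cdots L_{i_dj_d}(u_d)$ the product rules for a
pairing give
\begin{equation}\label{eq:pairing}
\bigl(\langle L_{IJ}(\bu),L_{I'J'}(\bv)\rangle\mathbf 1\bigr)(-a)
=\text{coefficient of $(I',I)$ in }R(\bu|\bv)(J,J'),
\end{equation}
with paths starting at $a$, cf.\ \cite[\S2]{RoF}. We work with the right hand
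side from now on.

\subsection{Interpolation functions and biorthogonal functions}
\label{ssec:rains}

The parameters in this subsection are generic, and the notation is that of
\cite{R1}. For a partition $\la$, with conjugate $\la'$, let $C^0_\la(X)$,
$C^-_\la(X)$ and $C^+_\la(X)$ be the products over $(i,j)\in\la$ of
\[
\theta(q^{j-1}t^{1-i}X),\qquad\theta(q^{\la_i-j}t^{\la'_j-i}X),\qquad
\theta(q^{\la_i+j-1}t^{2-\la'_j-i}X),
\]
respectively. With $2\la^2=(2\la_1,2\la_1,2\la_2,2\la_2,\ldots)$ put
\begin{align*}
\De^0_\la(X|Y_1,\ldots,Y_r)&=\prod_i\frac{C^0_\la(Y_i)}{C^0_\la(pqX/Y_i)},\\
\De_\la(X|Y_1,\ldots,Y_r)&=
\frac{\De^0_\la(X|Y_1,\ldots,Y_r)\,C^0_{2\la^2}(pqX)}
{C^-_\la(pq,t)\,C^+_\la(X,pqX/t)}.
\end{align*}
Let $\la,\mu,\nu$ lie in the rectangle $M^n$, and write
$\la^c_i=M-\la_{n+1-i}$ and $g=q^{-M}t^{n-1}$.

The interpolation function $R^{*(n)}_\la(x;A,B;q,t)$ is invariant under
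permutations and inversions of $x_1,\ldots,x_n$ and under $x_i\mapsto px_i$.
Its product with $\prod_{i=1}^n\prod_{r=1}^M\theta(Bq^{-r}x_i^{\pm1})$ is
holomorphic. This product vanishes at $x_i=Aq^{\mu_i}t^{n-i}$ unless
$\la\subset\mu$, and at $x_i=Bq^{-\mu_i}t^{i-1}$ unless $\mu\subset\la$.
Moreover, by \cite[\S3]{R1},
\begin{align}
R^{*(n)}_\la(vt^{n-i};A,B)&=\De^0_\la(t^{n-1}A/B\,|\,t^{n-1}Av,A/v),
\label{eq:princ}\\
R^{*(n)}_\la(Aq^{\la_i}t^{n-i};A,B)&=
\frac{C^+_\la(t^{2n-2}A^2)\,C^0_\la(pqt^{n-1}A/B)}
{\De_\la(t^{n-1}A/B|t^n)\,C^+_\la(t^{n-1}A/B)\,C^0_\la(t^{n-1}AB)}.
\label{eq:diag}
\end{align}
The binomial coefficients and, for $t^{2n-2}t_0t_1t_2t_3u_0u_1=pq$, the
biorthogonal functions are defined in \cite[Def.~11, Def.~12]{R1} by
\begin{gather}
\binom\la\nu_{[X,Y]}=\De_\nu(X/Y|t^n,1/Y)\,
R^{*(n)}_\nu\bigl(\sqrt X q^{\la_i}t^{1-i};t^{1-n}\sqrt X,Y/\sqrt X\bigr),
\label{eq:binom}\\
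\tilde R^{(n)}_\la(x;t_0{:}t_1,t_2,t_3;u_0,u_1)=\sum_{\nu\subset\la}
\frac{\binom\la\nu_{[1/u_0u_1,\,1/\hat tu_1]}\,R^{*(n)}_\nu(x;t_0,u_0)}
{\De^0_\nu(\hat t/u_0\,|\,\hat tt_1,\hat tt_2,\hat tt_3,\hat tu_1)},
\qquad\hat t=t^{n-1}t_0.\label{eq:biorth}
\end{gather}
We need three results from \cite[\S4]{R1}. They are the connection formula
\cite[Cor.~4.14]{R1}
\begin{equation}\label{eq:conn}
R^{*(n)}_\la(x;\tA,B)=\sum_{\nu\subset\la}
\frac{\De^0_\la(t^{n-1}\tA/B|\tA/A,t^{n-1}A\tA)}
{\De^0_\nu(t^{n-1}A/B|A/\tA,t^{n-1}A\tA)}
\binom\la\nu_{[t^{n-1}\tA/B,\tA/A]}R^{*(n)}_\nu(x;A,B)
\end{equation}
and the symmetries under conjugation and complementation,
\begin{gather}
\binom{\la'}{\nu'}_{[qtX,Y];1/t,1/q}=\binom\la\nu_{[X,Y];q,t},
\label{eq:conj}\\
\binom{\nu^c}{\mu^c}_{[X,Y]}=\binom{M^n}{\mu^c}_{[X,Y]}
\binom\mu\nu_{[g^2Y/X,Y]}\bigg/\binom{M^n}\nu_{[g^2Y/X,Y]}.\label{eq:compl}
\end{gather}
In \eqref{eq:compl} the factors depending on only one of $\mu$, $\nu$ have
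been written as binomial coefficients, using $\binom\la\emptyset=1$.

The interpolation functions will occur in conjugate form. Let $\Theta_{M,n}$
be the space of holomorphic functions of $y\in(\C^*)^M$ that are invariant
under permutations and inversions and satisfy
$f(py_1,y_2,\ldots)=(py_1^2)^{-n}f(y)$. It has dimension $\binom{M+n}n$ and
contains
\[
P_\la(y;A,B)=R^{*(M)}_{\la'}(y;A,Bt^{-n};1/t,1/q)
\prod_{j=1}^M\prod_{i=1}^n\theta(Bt^{1-i}y_j^{\pm1}),\qquad\la\subset M^n.
\]
With $y(\mu;A)=(At^{-\mu'_j}q^{j-M})_{j=1}^M$ the vanishing conditions and
\eqref{eq:princ} read
\begin{gather}
P_\la(y(\mu;A))=0\ \text{ unless }\la\subset\mu,\qquad
P_\la(y(\mu^c;B))=0\ \text{ unless }\mu\subset\la,\label{eq:van}\\
P_\la(v,v/q,\ldots,vq^{1-M};A,B)=
C^0_\la(q^{1-M}Av,A/v)\,C^0_{\la^c}(q^{1-M}Bv,B/v).\label{eq:Pprinc}
\end{gather}
These properties characterise $P_\la$, so that
$P_\la(y;A,B)=P_{\la^c}(y;B,A)$. The next lemma is a rearrangement of results
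in \cite{R1}, and we do not claim it as new. For $n=1$ compare \cite{RoE}.

\begin{lemma}\label{lem:Gamma}
We have $P_\la(y;\tA,\tB)=\sum_\mu\Gamma_{\la\mu}P_\mu(y;A,B)$ with
\begin{align*}
\Gamma_{\la\mu}={}&\De^0_{M^n}(g\tB/A\,|\,\tB/B,q^{1-M}B\tB)\,
\De^0_\la(g\tA/\tB\,|\,\tA/A,q^{1-M}A\tA)\\
&\times\De_{\mu^c}(gB/A\,|\,t^n,q^{-M},\tB/A,pt^{n-1}/A\tB)\,
\tilde R^{(n)}_\la(t_0q^{\mu_i}t^{n-i};t_0{:}t_1,t_2,t_3;u_0,u_1),
\end{align*}
where $t_0^2=q^{-M}t^{1-n}A/B$ and
\[
t^{n-1}t_0\,(t_1,t_2,t_3,u_0,u_1)=
(q^{-M},\ q^{1-M}A\tA,\ pt^{n-1}/B\tB,\ \tB/B,\ A/\tA).
\]
\end{lemma}

\begin{proof}
Change $\tA$ to $A$ by \eqref{eq:conn} and \eqref{eq:conj}. Then change $\tB$
to $B$ by applying the same formula to $P_\nu(y;A,\tB)=P_{\nu^c}(y;\tB,A)$.
This gives
\begin{align*}
\Gamma_{\la\mu}=\sum_\nu\ &
\frac{\De^0_\la(g\tA/\tB|\tA/A,q^{1-M}A\tA)}
{\De^0_\nu(gA/\tB|A/\tA,q^{1-M}A\tA)}\binom\la\nu_{[g\tA/\tB,\tA/A]}\\
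&\times\frac{\De^0_{\nu^c}(g\tB/A|\tB/B,q^{1-M}B\tB)}
{\De^0_{\mu^c}(gB/A|B/\tB,q^{1-M}B\tB)}
\binom{\nu^c}{\mu^c}_{[g\tB/A,\tB/B]}.
\end{align*}
By \eqref{eq:princ},
$\binom{M^n}\nu_{[X,Y]}=\De_\nu(X/Y|t^n,1/Y,q^{-M},X/g)$. So by
\eqref{eq:compl} and \eqref{eq:binom} the last binomial coefficient equals
\[
\De_{\mu^c}(gB/A|t^n,B/\tB,q^{-M},\tB/A)\,
\frac{R^{*(n)}_\nu(t_0q^{\mu_i}t^{n-i};t_0,u_0)}
{\De^0_\nu(gA/\tB|q^{-M},A/B)}.
\]
The definition of $\De^0$ and $\theta(p/x)=\theta(x)$ give
\[
\De^0_{\nu^c}(X|Y)=\De^0_{M^n}(X|Y)\,\De^0_\nu(g^2/X|gY/X),\qquad
\De^0_\nu(X|Y)^{-1}=\De^0_\nu(X|pqX/Y).
\]
Hence the factors $\De^0$ that depend on $\nu$ combine into the reciprocal of
\[
\De^0_\nu(gA/\tB\,|\,q^{-M},q^{1-M}A\tA,pt^{n-1}/B\tB,A/\tA).
\]
The sum is now \eqref{eq:biorth}, and the remaining factors are as stated.
\end{proof}

\section{Pairings at dominant weights of the Levi subgroup}\label{sec:levi}

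We specialise the dynamical variable to points where \eqref{eq:R} has zeros
and poles, and we show that part of the pairing survives. This plays the role
of a dynamical $R$-matrix over a Levi subgroup, cf.\ Donin and Mudrov
\cite{DM}. From now on $(h,\ell)\in\C^2$ is generic,
$K=GL(n)\times GL(n)$ and
\[
\varrho=(\ell,\ell-1,\ldots,\ell-n+1,\ 0,-1,\ldots,1-n).
\]

\subsection{Admissible paths}\label{ssec:adm}

\begin{defn}
A height $a$ is admissible if $a-\varrho$ is the highest weight of an
irreducible rational $K$-module, which we denote by $U_a$. A path is
admissible if all its heights are.
\end{defn}

An admissible height has distinct coordinates. A path that starts at an
admissible height first becomes inadmissible when two coordinates coincide.

\begin{lemma}\label{lem:restrict}
Let $\Phi$ be a braid operator and $\pi$ an admissible path from $a$. The
coefficients of $\Phi\pi$, as functions of the initial height, are regular at
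$a$, and those of inadmissible paths vanish there. The value at $a$ is
obtained by applying \eqref{eq:R} successively to admissible paths.
\end{lemma}

\begin{proof}
Let $\pi$ end at $b$, and let $\kappa(\pi')\in\C^d$ be the sequence of contents
of a path $\pi'$. Let $f$ be holomorphic near the $S_d$-orbit of
$\kappa(\pi)$. For $\omega\in S_n\times S_n$ and small generic
$\eta\in\C^{2n}$ put $v_\omega(f)=\sum f(\kappa(\pi'))\,\pi'$, summed over all
paths from $\omega a+\eta$ to $b+\eta$. By \eqref{eq:R} we have
$\Rc_r(u)v_\omega(f)=v_\omega(T_rf)$, where
\[
(T_rf)(\kappa)=\frac{[\delta+u]f(\kappa)-[u][1-\delta]f(s_r\kappa)}{[\delta]},
\qquad\delta=\kappa_{r+1}-\kappa_r,
\]
and $s_r$ interchanges $\kappa_r$ and $\kappa_{r+1}$. This is a form of the
operator of Shibukawa and Ueno \cite{SU}. Its numerator vanishes at
$\delta=0$, so $T_rf$ is holomorphic.

Take $f=1$ near $\kappa(\pi)$ and $f=0$ near the other points of the orbit.
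The contents of an admissible path determine its successive steps. So
$v_1(f)=\pi$, and $v_\omega(f)=0$ for $\omega\ne1$. Therefore
$\Phi\pi=v_1(\tilde f)$ for a holomorphic $\tilde f$, which proves regularity,
and $v_\omega(\tilde f)=0$ for $\omega\neq1$. Letting $\eta\to0$, we see that
$\tilde f$ vanishes at the contents of every path from $\omega a$ to $b$ with
$\omega\ne1$.

On an inadmissible path from $a$ to $b$ two coordinates $i,j$ coincide at some
moment. Interchanging $i$ and $j$ up to that moment gives a path from $(ij)a$
to $b$ with the same contents. So $\tilde f$ vanishes there. The same applies
to every partial product of $\Phi$, which gives the last statement.
\end{proof}

Henceforth all heights and paths are admissible. We consider families
$X=(X(a,b))$ of vector spaces, with tensor product
$(X\otimes Y)(a,c)=\bigoplus_bX(a,b)\otimes Y(b,c)$. Let $V^{\otimes d}(a,b)$
be the span of the paths of length $d$ from $a$ to $b$. By Lemma
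\ref{lem:restrict}, the formulas \eqref{eq:YBE}--\eqref{eq:pairing} hold on
these spaces.

By the \emph{classical limit} we mean $h\to0$ followed by $\ell\to\infty$. In
this limit $\Rc_r(u)$ becomes $1+us_r$, where $s_r$ acts in Young's seminormal
form for a pair of skew shapes. So Schur--Weyl duality gives an isomorphism of
$S_d$-modules
\begin{equation}\label{eq:classical}
V^{\otimes d}(a,b)\cong
\Hom_K\bigl(U_b,\,U_a\otimes(\C^{2n})^{\otimes d}\bigr),
\end{equation}
under which a path spans the line of the maps that factor through the
corresponding chain of $K$-modules. We use repeatedly that the generic rank of
a matrix is at least the rank of its classical limit.

\subsection{Rectangular corepresentations}\label{ssec:rect}

Fusion for \eqref{eq:R} goes back to \cite{JKMO}, and the dependence on the
spectral parameter in Proposition \ref{prop:eval} is that of the evaluation
representations of \cite{TV}. We include proofs, since we need the statements
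at admissible heights.

For $m\ge1$ let $\bx^{(i)}=(1-i,\ldots,m-i)$ and
$\bx_m=(\bx^{(1)},\ldots,\bx^{(n)})$. Accordingly we divide the factors of
$V^{\otimes mn}$ into $n$ rows. Let $\varphi_m(u)$ be the product of $[x+u]$
over all entries $x$ of $\bx_m$ except the first, which is $0$.

\begin{defn}\label{def:W}
Let $S\subset V^{\otimes m}$ be the joint kernel of the operators $\Rc_r(-1)$.
Let $Z_i$ be the operator $Z=R(1,\ldots,m|0)$ acting on row $i$ and the first
factor of row $i+1$. Then $W_m\subset S^{\otimes n}$ is the joint kernel of
$Z_1,\ldots,Z_{n-1}$.
\end{defn}

All these operators are braid operators for $\bx_m+z$, for any $z\in\C$. So by
\eqref{eq:nat}, $R(\bx_m+z|\bv)$ maps $W_m\otimes V^{\otimes d}$ to
$V^{\otimes d}\otimes W_m$, and $R(\bv|\bx_m+z)$ maps in the opposite
direction. The same holds for $S$ and a single row.

\begin{prop}\label{prop:eval}
There are linear maps $\tau_{ij}\colon W_m(a,b)\to W_m(a+\ep_i,b+\ep_j)$,
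independent of $z$ and $u$, such that for $v\in W_m(a,b)$
\[
R(\bx_m+z|u)\bigl(v\otimes(j)\bigr)
=\varphi_m(z-u)\sum_i[z-u+b_j-a_i]\ (i)\otimes\tau_{ij}v.
\]
\end{prop}

\begin{proof}
We may take $z=0$. Each entry of $\Rc(v)$ is a constant times
$[v+\kappa-\kappa']$, where $\kappa$ is the content of the second step before
$\Rc$ is applied and $\kappa'$ is that of the first step afterwards. Along
$R(\bx_m|u)$ these differences add up to $b_j-a_i$. So the component with
first step $i$ has the same quasi-periodicity in $u$ as
$\varphi_m(-u)[b_j-a_i-u]$. An elliptic function with at most one simple pole
is constant, so it suffices to prove divisibility by $\varphi_m(-u)$.

First consider $R(\bx^{(i)}|u)$ on $S\otimes V$, with $u$ equal to the $r$-th
entry of $\bx^{(i)}$ and $r\ge2$. It contains
$\Rc_{r-1}(-1)\Rc_r(0)=\Rc_{r-1}(-1)$. This commutes with the factors applied
earlier and kills $S\otimes V$. Hence we can divide by $[x-u]$ for each entry
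$x$ of the row except the first. Call the quotient $L_i(u)$.

It remains to show that $L_1(u)\cdots L_n(u)$ kills $W_m\otimes V$ at $u=-i$,
$1\le i<n$. At this point the last factor applied in $L_{i+1}$ is $\Rc(0)=1$,
so $L_{i+1},\ldots,L_n$ do not act on the first factor of row $i+1$.
Furthermore $L_i(-i)$ is a multiple of $Z_i$. So it commutes with
$L_{i+1},\ldots,L_n$, and it kills $W_m\otimes V$.
\end{proof}

Let $W_m^\cl$ be the irreducible $GL(2n)$-module of highest weight $m^n$.

\begin{prop}\label{prop:dim}
We have $\dim W_m(a,b)=\dim\Hom_K(U_b,U_a\otimes W_m^\cl)$. Moreover, $W_m$ is
the image of an operator $F$ on $V^{\otimes mn}$ whose classical limit has
image $W_m^\cl$. For $m=1$, $F$ is the braid operator taking $(1-n,\ldots,0)$
to $(0,\ldots,1-n)$.
\end{prop}

\begin{proof}
Let $F_0$ be the braid operator of minimal length taking $(m-1,\ldots,0)$ to
$(0,\ldots,m-1)$. For each $r$ it can be written with $\Rc_r(1)$ applied last.
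So its image lies in $S$ by \eqref{eq:YBE}.

The mirror image of the argument for one row shows that
\[
L'(u)=R(u|\bx^{(1)})\big/\textstyle\prod_{j=0}^{m-2}[u-j]
\]
is entire on $V\otimes S$. Let $G(u)=L'(u)L'(u+1)\cdots L'(u+m-1)$. This is
$R(\bx^{(1)}+u|\bx^{(1)})$ divided by a scalar function, so it preserves
$S\otimes S$ and satisfies the Yang--Baxter equation. Since $L'(-1)$ is a
multiple of $R(0|1,\ldots,m)$, \eqref{eq:YBE} gives $ZG(-1)=0$. Let $F$ be
$F_0^{\otimes n}$ followed by the product of operators $G(-r)$, $1\le r<n$,
that takes $(\bx^{(n)},\ldots,\bx^{(1)})$ to $\bx_m$. For each $i$ we can apply
$G(-1)$ on the rows $i,i+1$ last. So the image of $F$ lies in $W_m$.

The classical limit of $F$ exists, because $F$ is a Taylor coefficient of a
braid operator divided by a constant with non-zero limit. In this limit $F_0$
is a non-zero multiple of the symmetriser, and $S$ becomes $S^m\C^{2n}$. The
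operator $Z$ becomes a non-zero multiple of the symmetrisation
$S^m\C^{2n}\otimes\C^{2n}\to S^{m+1}\C^{2n}$, since $Z(F_0\otimes1)$ is the
operator $F_0$ for $m+1$. By $(GL(2n),GL(n))$-duality the joint kernel of the
$Z_i$ is then $W_m^\cl$. On this kernel any two adjacent rows lie in the
component of highest weight $(m,m)$. There $G(u)$ acts by
$\pm\prod_{l=1}^m(u-l)$, by the spectral decomposition of the fused rational
$R$-matrix \cite{KRS}. This is non-zero for $u<0$, so the limit of $F$ has
image $W_m^\cl$.

By \eqref{eq:classical} and semicontinuity of rank, the asserted dimension is
a lower bound for the rank of $F$ on $V^{\otimes mn}(a,b)$ and an upper bound
for $\dim W_m(a,b)$. So both are equal to it.
\end{proof}

\begin{remark}\label{rmk:corep}
At a generic height Definition \ref{def:W} gives the rectangular
subcorepresentation of the corepresentation with matrix elements
$L_{IJ}(\bx_m+z)$, since braid operators are intertwiners. It contains the
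vectors $F\pi$. For admissible $\pi$ these specialise to a spanning set of
$W_m(a,b)$. In view of \eqref{eq:pairing}, the operator
\begin{equation}\label{eq:cR}
\cR=R(\bx_m+z|\bx_{m'}+w)\colon\ W_m\otimes W_{m'}\to W_{m'}\otimes W_m
\end{equation}
is therefore the pairing of matrix elements of two rectangular
corepresentations, evaluated at admissible heights. By \eqref{eq:YBE} it is
invertible for generic $z-w$.
\end{remark}

\section{Actions on spherical vectors}\label{sec:action}

We now single out the blocks of $W_m\otimes W_{m'}$ that correspond to the
spherical functions of \cite{OS}, and we let a quantum minor act on them. Fix
positive integers $k,m,m'$ with $m,m'\ge s$, where
\[
s=(n-1)(k-1),\qquad t=q^k,
\]
and let $\zeta=z-w$ be generic.

\subsection{Spherical vectors}\label{ssec:sph}

For $M\ge0$ define heights $a^M$ and $c^M$ by
\[
U_{a^M}={\det}^M\boxtimes{\det}^{-s},\qquad
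U_{c^M}=\bigl(S^{n(k-1)}\C^n\otimes{\det}^{m+m'-s-k+1}\bigr)\boxtimes{\det}^M .
\]
We call $H_M=(W_m\otimes W_{m'})(a^M,c^M)$ the space of \emph{spherical
vectors} of level $M$. For $k=1$ both modules are characters of $K$, which is
the zonal case. Put
\[
\Lambda_M=\{\la\subset M^n\mid\la_1\le m-s,\ M-\la_n\le m'-s\}.
\]
This is the set of all $\la\subset M^n$ if $m,m'\ge M+s$.

\begin{lemma}\label{lem:lines}
$H_M$ is the direct sum of one-dimensional spaces
$H_{M,\la}=W_m(a^M,b)\otimes W_{m'}(b,c^M)$, $\la\in\Lambda_M$, where
\begin{equation}\label{eq:b}
b_{n+i}=\la_i-k(i-1),\qquad b_{n+1-i}=\ell+M+m-\la_i-k(n-i),\qquad 1\le i\le n.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_\nu$ be the irreducible $GL(n)$-module of highest weight $\nu$. We
combine Proposition \ref{prop:dim} with the branching rule
$W^\cl_m|_K=\bigoplus_{\nu\subset m^n}(E_\nu^*\otimes\det^m)\boxtimes E_\nu$.
Take components $\nu\subset m^n$ of $W_m^\cl$ and $\bar\nu\subset(m')^n$ of
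$W_{m'}^\cl$. For the second factor of $K$ we need $\det^{M+s}$ to occur in
$E_\nu\otimes E_{\bar\nu}$. This happens, once, exactly if
$\bar\nu_i=M+s-\nu_{n+1-i}$. For the first factor we then need
$S^{n(k-1)}\C^n\otimes\det^{1-k}$ to occur in $E_\nu^*\otimes E_\nu$. By Pieri's
rule this happens, once, exactly if all $\nu_i-\nu_{i+1}\ge k-1$. Writing
$\nu_i=\la_i+(k-1)(n-i)$ gives $\Lambda_M$ and \eqref{eq:b}.
\end{proof}

In particular $H_0$ is spanned by a single vector $e^0_\emptyset$.

\subsection{The quantum minor}\label{ssec:minor}

The only path from $a^M$ to $a^{M+1}$ is $\alpha=(1,\ldots,n)$, and the only
path from $c^M$ to $c^{M+1}$ is $\gamma=(n+1,\ldots,2n)$. Both lie in $W_1$ by
Proposition \ref{prop:dim}. Write $\bu=\bx_1+u=(u,u-1,\ldots,u-n+1)$.

\begin{defn}\label{def:B}
The operator $\cB(u)\colon H_M\to H_{M+1}$ is defined by requiring
$\alpha\otimes\cB(u)v$ to be the component starting with $\alpha$ of
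\[
\frac{R(\bx_m+z,\bx_{m'}+w\,|\,\bu)\,(v\otimes\gamma)}
{\prod_{r=0}^{n-1}\varphi_m(z-u+r)\,\varphi_{m'}(w-u+r)}.
\]
\end{defn}

Since $W_1$ is the $n$-th exterior power, $\cB(u)$ is the action, obtained from
the pairing as in \cite[\S5]{KvN}, of the quantum minor of an off-diagonal
$n\times n$ block of $L(u)$. We put
\begin{equation}\label{eq:ABy}
A=q^{(\zeta+n-1-\ell)/2},\qquad B=q^{\ell+m}A,\qquad
y=q^{u-(z+w+n-1-\ell)/2},
\end{equation}
and $y_j$ is the value of $y$ at $u=u_j$.

\begin{prop}\label{prop:B}
{\rm(i)} $\cB(u)\cB(u')=\cB(u')\cB(u)$.

\noindent{\rm(ii)} The component of $\cB(u)$ from $H_{M,\la}$ to
$H_{M+1,\la^+}$ vanishes unless $\la^+_i-\la_i\in\{0,1\}$ for all $i$. In that
case it is a map independent of $u,z,w$, multiplied by
\begin{equation}\label{eq:nodes}
q^{-n\zeta/2}\prod_{i=1}^n\theta(\xi_iy^{\pm1}),\qquad
\xi_i=\begin{cases}At^{1-i}q^{\la_i-M},&\la_i^+=\la_i+1,\\
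Bt^{i-n}q^{-\la_i},&\la^+_i=\la_i.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:dim} and Pieri's rule, $W_1(b,b^+)$ is one-dimensional
if $b^+-b=\sum_{j\in J}\ep_j$ with $|J|=n$, and it is zero otherwise.

(i) It follows that $(W_1\otimes W_1)(a^M,a^{M+2})$ is spanned by
$\alpha\otimes\alpha$, and $(W_1\otimes W_1)(c^M,c^{M+2})$ by
$\gamma\otimes\gamma$. The operator $R(\bu|\bu')$ acts on both lines by the
same scalar, because \eqref{eq:R} only involves differences of contents. This
scalar is generically non-zero by \eqref{eq:YBE}. Now apply the second formula
of \eqref{eq:nat}, with $\Phi=R(\bu|\bu')$, to $v\otimes\gamma\otimes\gamma$.

(ii) Let $b$ and $b^+$ be the heights \eqref{eq:b} for $(M,\la)$ and
$(M+1,\la^+)$. The component is the composition of two maps between
one-dimensional spaces,
\begin{align*}
W_{m'}(b,c^M)\otimes\gamma&\to W_1(b,b^+)\otimes W_{m'}(b^+,c^{M+1}),\\
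W_m(a^M,b)\otimes W_1(b,b^+)&\to\alpha\otimes W_m(a^{M+1},b^+),
\end{align*}
and it vanishes if $W_1(b,b^+)=0$. So we may assume
$b^+-b=\sum_{j\in J}\ep_j$. By \eqref{eq:b} this means
$\la^+_i-\la_i\in\{0,1\}$. The set $J$ contains $n+i$ if row $i$ grows, and
$n+1-i$ if it does not.

The first map can be read off from the coefficient of a single path
$(j_1,\ldots,j_n)$ from $b$ to $b^+$. We apply Proposition \ref{prop:eval} $n$
times. The $r$-th step of $\gamma$ has spectral parameter $u-r+1$ and content
$M-r+1$. So apart from $\varphi_{m'}$ it contributes $[w-u+M-b_{j_r}]$.

For the second map, $W_1(b,b^+)$ is spanned by $F\pi$ for some path
$\pi=(j_1,\ldots,j_n)$. By \eqref{eq:nat} we can move $F$ to the other side,
where it multiplies $\alpha$ by a constant. Now the $r$-th step of $\pi$ has
spectral parameter $u-n+r$, and the $r$-th step of $\alpha$ has content
$\ell+M-r+1$. So apart from $\varphi_m$ it contributes
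$[z-u+n-1-\ell-M+b_{j_r}]$.

The dependence on $u,z,w$ is thus given by
\[
\prod_{j\in J}[z-u+n-1-\ell-M+b_j]\,[w-u+M-b_j].
\]
By \eqref{eq:ABy} the factor for $j$ is a constant times
$q^{-\zeta/2}\theta(Aq^{b_j-M}y^{\pm1})$. Inserting \eqref{eq:b} gives
\eqref{eq:nodes}.
\end{proof}

We never calculate the constants in Proposition \ref{prop:B}(ii). The following
statement about the Bethe vectors
$\Psi(u_1,\ldots,u_M)=\cB(u_M)\cdots\cB(u_1)e^0_\emptyset$ takes their place.

\begin{prop}\label{prop:span}
The vectors $\Psi(u_1,\ldots,u_M)$, $u_j\in\C$, span $H_M$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:dim} we can choose $e^0_\emptyset$ with a non-zero
classical limit. It then suffices to prove the statement in that limit, for
one pair $z,w$. There
$H_M=\Hom_K(U_{c^M}\otimes U_{a^M}^*,\,W^\cl_m\otimes W^\cl_{m'})$.

In the limit $R(\bx_m+z|u)/\varphi_m(z-u)$ has degree one in $z-u$. Comparing
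the two highest coefficients shows that it is $z-u+\sum E_{ij}\otimes E_{ji}$
followed by the flip, where the $E_{ij}$ are matrix units. For $1\le i,j\le n$
let $X_{ij}$ and $Y_{ij}$ be the actions of $E_{n+j,i}$ on $W^\cl_m$ and on
$W^\cl_{m'}$. All of these commute. The paths $\alpha$ and $\gamma$ correspond
to the top exterior powers of the two summands $\C^n$ of $\C^{2n}$. Therefore
$\cB(u)$ is composition with an operator on $W^\cl_m\otimes W^\cl_{m'}$ which
is a polynomial of degree at most $n$ in $z-u$ and $w-u$. Its part of degree
$n$ is a non-zero multiple of
\begin{equation}\label{eq:det}
\det\bigl((w-u)X+(z-u)Y\bigr).
\end{equation}
We can multiply $z,w,u_j$ by a large number, so it is enough to prove the
statement with $\cB(u)$ replaced by \eqref{eq:det} and $z\ne w$.

The product of the highest weight vectors generates
$W^\cl_m\otimes W^\cl_{m'}$ over the polynomial ring $\C[X,Y]$. This gives a
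$K$-equivariant surjection from $\C[X,Y]\otimes(\det^{m+m'}\boxtimes1)$. Let
$\hat H_M$ be the corresponding multiplicity space in this module. It surjects
onto $H_M$ by complete reducibility. By Cauchy's formula, the count in Lemma
\ref{lem:lines} applies to $\hat H_M$ without the bounds involving $m$ and
$m'$. So $\dim\hat H_M=\binom{M+n}n$.

The $n+1$ coefficients of the polynomial $\det(X+vY)$ in $v$ are algebraically
independent, as is seen by taking $X$ diagonal and $Y$ scalar. Products of $M$
polynomials \eqref{eq:det} span the forms of degree $M$ in these coefficients,
a space of dimension $\binom{M+n}n$. Multiplication by a generator of
$\hat H_0$ maps this space into $\hat H_M$. The map is injective because
$\C[X,Y]$ is a domain, and hence it is onto.
\end{proof}

\subsection{Bethe vectors and interpolation functions}\label{ssec:bethe}

\begin{thm}\label{thm:bethe}
For generic $q,A,B$ the functions $P_\la(y;A,B)$, $\la\subset M^n$, are
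holomorphic in the parameters at $t=q^k$, and they form a basis of
$\Theta_{M,n}$ there. With the notation \eqref{eq:ABy}, there are non-zero
vectors $e^M_\la\in H_{M,\la}$, independent of $z$ and $w$, such that
\[
\Psi(u_1,\ldots,u_M)=q^{-nM\zeta/2}\sum_{\la\in\Lambda_M}
P_\la(y_1,\ldots,y_M;A,B)\,e^M_\la .
\]
\end{thm}

\begin{proof}
Choose vectors spanning the $H_{M,\la}$ that do not depend on $z,w$, and let
$q^{-nM\zeta/2}f_\la(y)$ be the coefficients of $\Psi$. By Proposition
\ref{prop:B}(ii),
\begin{equation}\label{eq:chains}
f_\la(y)=\sum_{\emptyset=\la^0\subset\la^1\subset\cdots\subset\la^M=\la}
c(\la^0,\ldots,\la^M)\prod_{j=1}^M\prod_{i=1}^n\theta(\xi_{ij}y_j^{\pm1}).
\end{equation}
Here each row grows by at most one box in each step, and the coefficients $c$
do not depend on $y,z,w$. If row $i$ grows in step $j$, then
$\xi_{ij}=At^{1-i}q^{\la_i^{j-1}-j+1}$, and otherwise
$\xi_{ij}=Bt^{i-n}q^{-\la_i^{j-1}}$. By Proposition \ref{prop:B}(i), $f_\la$ is
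symmetric, so it lies in $\Theta_{M,n}$. By Proposition \ref{prop:span} the
$f_\la$, $\la\in\Lambda_M$, are linearly independent.

We first show that $f_\la$ satisfies \eqref{eq:van}. By symmetry we can reverse
the coordinates of $y(\mu;A)$. Then $y_j=At^{-r_j}q^{1-j}$, where
$r_j=\mu'_{M+1-j}$ is weakly increasing. We claim that in a non-zero term of
\eqref{eq:chains} the partition $\la^j$ has at most $r_j$ rows. By induction
$\la^{j-1}$ has at most $r_j$ rows. If $\la^j$ has more, then the empty row
$i=r_j+1$ grows in step $j$. But then $\xi_{ij}=y_j$, and the term vanishes.
This proves the claim. So row $i$ grows only in steps with $r_j\ge i$, and
there are $\mu_i$ of these. Hence $\la\subset\mu$, and for $\la=\mu$ only one
chain can contribute. Interchanging $A$ and $B$ and replacing each $\la^j$ by
its complement in $j^n$ preserves the form of \eqref{eq:chains}. This gives the
second half of \eqref{eq:van}.

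Next, an element $f\in\Theta_{M,n}$ that vanishes at all $y(\mu;A)$,
$\mu\subset M^n$, is zero. This is the usual induction on $M+n$. The points
with $\mu'_M=0$ show that $f$ vanishes for $y_M=A$. So
$f=\tilde f\prod_j\theta(Ay_j^{\pm1})$ with $\tilde f\in\Theta_{M,n-1}$. The
product is non-zero at the points with $\mu'_M\ge1$, since $A$ is generic and
$A/y_j$ is a positive power of $q$. These points form the grid for
$(M,n-1)$ and $A/t$, so $\tilde f=0$. The same holds with $B$ in place of $A$.

Suppose for the moment that $m,m'\ge M+s$. Then the $f_\la$ form a basis of
$\Theta_{M,n}$. Their values on either grid form a matrix that is triangular
and invertible. So $f_\la(y(\la;A))\ne0$ and $f_\la(y(\la^c;B))\ne0$. A
solution of \eqref{eq:van} is consequently a combination of the $f_\mu$ with
$\mu\supset\la$, and also of those with $\mu\subset\la$. Thus it is a multiple
of $f_\la$. Since $(\zeta,\ell)$ can be chosen to give any generic $(A,B)$, the
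solution space of \eqref{eq:van} is one-dimensional for $t=q^k$ and all generic
$q,A,B$.

The linear system \eqref{eq:van} depends holomorphically on the parameters. It
has a non-zero solution for generic $t$, and it has corank one at $t=q^k$. So
the solution with value $1$ at $y(\la;A)$ is holomorphic there. By
\eqref{eq:diag}, $P_\la(y(\la;A))$ is a quotient of products of theta
functions. The arguments that involve neither $A$ nor $B$ are, up to powers of
$p$, of the form $q^{-i}t^{-j}$ with $i,j\ge0$ not both zero. So this value is
finite and non-zero at $t=q^k$. This proves the first assertion.

For general $m,m'$ we now have $f_\la=c_\la P_\la$ with $c_\la\ne0$. It remains
to show that $c_\la$ does not depend on $\zeta$. Evaluating at the points of
\eqref{eq:Pprinc}, with $v$ at our disposal, shows that $c_\la$ is a
holomorphic function of $q^{\zeta/2}\in\C^*$. For every chain in
\eqref{eq:chains} we have
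\[
\prod_{i,j}\xi_{ij}=\prod_{i=1}^n(At^{1-i})^{\la_i}(Bt^{i-n})^{M-\la_i}
q^{-\la_i(M-\la_i)}=:\Xi,
\]
because each pair of steps, in exactly one of which row $i$ grows, contributes
one factor $q^{-1}$. So $(A,B)\mapsto(pA,pB)$ multiplies $f_\la$ by $\Xi^{-2}$.
By $\theta(px)=-\theta(x)/x$ it multiplies the right hand side of
\eqref{eq:Pprinc} by $\Xi^{-2}$ as well. Hence $c_\la$ is elliptic without
poles, and so it is constant. We absorb it into the basis vector.
\end{proof}

Theorem \ref{thm:bethe} determines the constants that we did not calculate. For
$\sigma\in\{\pm1\}^n$ put
\[
d_\sigma(x;E,y)=\prod_{i=1}^n
\frac{\theta(Ey^{\pm1}x_i^{\sigma_i})}{\theta(x_i^{2\sigma_i})}
\prod_{i<j}\frac{\theta(tx_i^{\sigma_i}x_j^{\sigma_j})}
{\theta(x_i^{\sigma_i}x_j^{\sigma_j})},
\]
and let
$(D(E,y)f)(x)=\sum_\sigma d_\sigma(x;E,y)f(\ldots,q^{\sigma_i/2}x_i,\ldots)$.
This is Rains's operator $D^{(n)}(a,b,Ey,E/y)$ with the factors containing $a$
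and $b$ gauged away. His quasi-commutation relation \cite[\S3]{R1} states that
$D(E,y)D(q^{-1/2}E,y')$ is symmetric in $y$ and $y'$.

\begin{cor}\label{cor:radial}
Put $E_M=q^{-M/2}\sqrt{ABt^{1-n}}$ and $x_i=At^{1-i}q^{\la_i-M}/E_M$. After
rescaling the vectors $e^M_\la$ we have
\[
\cB(u)\,e^M_\la=q^{-n\zeta/2}\sum_\sigma d_\sigma(x;E_M,y)\,
e^{M+1}_{\la+(1+\sigma)/2},
\]
where terms with an index outside $\Lambda_{M+1}$ are omitted.
\end{cor}

\begin{proof}
For generic $t$, and also for $t=q^k$, the coefficient $d_\sigma$ is finite,
and it vanishes identically in $y$ exactly when $\la+(1+\sigma)/2$ is not a
partition. So the right hand side defines operators on the spans of all
$\la\subset M^n$. They satisfy Proposition \ref{prop:B}(i) by the
quasi-commutation relation, first for generic $t$ and then by continuity. They
satisfy (ii) because $E_Mx_i^{\sigma_i}=\xi_i$. The coefficients of their Bethe
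vectors therefore satisfy \eqref{eq:van}, and they are multiples of the
$P_\la$. These multiples are non-zero. Indeed, a single chain contributes at
$y(\la;A)$, its coefficient is non-zero, and its product of theta functions is
non-zero because $f_\la(y(\la;A))\neq0$ for large $m,m'$. Finally, the entries
of either family of operators can be read off by expanding
$P_{\la^+}(y_1,\ldots,y_M,y)$ in the basis $P_\la(y_1,\ldots,y_M)$.
\end{proof}

\section{Pairings and biorthogonal functions}\label{sec:main}

We can now calculate the pairing \eqref{eq:cR} on spherical vectors. A tilde
denotes the objects of section \ref{sec:action} with $(m,z)$ and $(m',w)$
interchanged. This does not affect $a^M$, $c^M$ or $y$. So $\cR$ maps $H_M$ to
$\tilde H_M$, and
\[
\tA=q^{(-\zeta+n-1-\ell)/2},\qquad\tB=q^{\ell+m'}\tA .
\]
At level zero $\cR e^0_\emptyset=\rho\,\tilde e^0_\emptyset$ for a scalar
$\rho=\rho(\zeta)\ne0$, which serves as the normalisation.

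\begin{thm}\label{thm:main}
Let $n,k,m,m'$ be positive integers with $m,m'\ge s=(n-1)(k-1)$, let $t=q^k$,
and let $h,\ell,\zeta$ be generic. For $M\ge0$ and $\mu\in\Lambda_M$ write
$\cR e^M_\mu=\sum_{\la\in\tilde\Lambda_M}\cR_{\la\mu}\,\tilde e^M_\la$ in the
bases of Theorem \ref{thm:bethe}. Then, with $g=q^{-M}t^{n-1}$,
\begin{equation}\label{eq:main}
\begin{split}
\cR_{\la\mu}={}&\rho\,q^{nM\zeta}\,
\De^0_{M^n}(gq^{m'+\ell-\zeta}\,|\,q^{m'-m-\zeta},q^{n-M+m+m'+\ell})\\
&\times\De^0_\la(gq^{-m'-\ell}\,|\,q^{-\zeta},q^{n-M-\ell})\,
\De_{\mu^c}(gq^{m+\ell}\,|\,t^n,q^{-M},q^{m'+\ell-\zeta},pq^{s-m'})\\
&\times\tilde R^{(n)}_\la(t_0q^{\mu_1}t^{n-1},\ldots,t_0q^{\mu_n};
t_0{:}t_1,t_2,t_3;u_0,u_1),
\end{split}
\end{equation}
where $t_0^2=t^{1-n}q^{-M-m-\ell}$ and
\[
t^{n-1}t_0\,(t_1,t_2,t_3,u_0,u_1)=
\bigl(q^{-M},\ q^{n-M-\ell},\ pq^{s-m-m'-\ell},\ q^{m'-m-\zeta},\
q^{\zeta}\bigr).
\]
\end{thm}

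We comment on the result before proving it.

\begin{remark}
(i) Apart from $p,q,t,M$, the discretely biorthogonal functions have four free
parameters. Here they are the dynamical parameter $\ell$, the spectral
parameter $\zeta$ and the widths $m,m'$. The functions are elliptic in their
parameters, and the points $(q^k,q^m,q^{m'})$ with $m,m'\ge M+s$ are Zariski
dense in $(\C^*/p^{\mathbb Z})^3$. So the pairings determine them for all
values of the parameters.

\noindent(ii) Let $m,m'\ge M+s$. By \eqref{eq:YBE} the matrices $\cR/\rho$ and
$\tilde\cR/\tilde\rho$ are inverse to each other. This is a biorthogonality
relation on the partitions in $M^n$, cf.\ \cite[Thm.~5.8]{R1}. Its entry
$(\emptyset,\emptyset)$ is the multivariable Jackson sum conjectured by Warnaar
and proved by Rosengren \cite{RoW}, the discrete form of the elliptic Selberg
integral. This interprets these identities. It is not a new proof of them,
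since Lemma \ref{lem:Gamma} rests on \cite{R1}.

\noindent(iii) The operators \eqref{eq:cR} satisfy the Yang--Baxter equation.
So Rains's functions form a block of an elliptic solution of that equation.
For $n>1$ the equation also involves other blocks.
\end{remark}

\begin{example}
For $n=1$ the parameter $k$ drops out, and \eqref{eq:biorth} is a terminating
${}_{12}V_{11}$ series, as in \cite{FT} and \cite[\S5]{KvN}. For
$n=k=m=m'=M=1$ we have $\rho=[1+\zeta]$, and \eqref{eq:main} gives
$\cR_{\emptyset\emptyset}=[1+\ell-\zeta]/[1+\ell]$. This is the coefficient of
$(1,2)$ in $\Rc(\zeta)(1,2)$ at the height $a^1=(\ell+1,0)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The denominator in Definition \ref{def:B} is symmetric in $(m,z)$ and $(m',w)$.
So the first formula of \eqref{eq:nat}, with $\Phi=\cR$, gives
$\cR\,\cB(u)=\tilde\cB(u)\,\cR$. Hence $\cR\Psi=\rho\tilde\Psi$. We insert
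Theorem \ref{thm:bethe} on both sides and take the coefficient of
$\tilde e^M_\la$, which gives
\[
\sum_{\mu\in\Lambda_M}\cR_{\la\mu}\,P_\mu(y;A,B)
=\rho\,q^{nM\zeta}\,P_\la(y;\tA,\tB).
\]
Each of the pairs $(A,B)$ and $(\tA,\tB)$ is generic. By Theorem
\ref{thm:bethe}, both families of functions are bases of $\Theta_{M,n}$ that
depend holomorphically on the parameters. So the coefficients
$\Gamma_{\la\mu}$ of Lemma \ref{lem:Gamma} are holomorphic at the point in
question, and $\cR_{\la\mu}=\rho\,q^{nM\zeta}\,\Gamma_{\la\mu}$. Substituting
the values of $A,B,\tA,\tB$ gives \eqref{eq:main}.

It remains to see that this substitution can be made in each factor and each
term. By \eqref{eq:conj}, \eqref{eq:binom} and Theorem \ref{thm:bethe},
binomial coefficients with generic arguments are regular at $t=q^k$. By
\eqref{eq:binom} the same holds for the values of $R^{*(n)}_\nu$ that occur.
The other denominators involve $\ell$ or $\zeta$, except for
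$C^-_{\mu^c}(pq,t)$, $C^0_\nu(q^{-M})$ and $C^0_\la(pq^{s-m'})$. These are
non-zero at $t=q^k$, the last one because $\la_1\le m'-s$ for
$\la\in\tilde\Lambda_M$.
\end{proof}

\end{document}
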